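\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Schr\"odinger kernels at resonant times]
{Pointwise growth of Schr\"odinger kernels at resonant times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the harmonic oscillator in $\R^d$ be perturbed by a potential whose
Hessian has a fixed sign and size $\la x\ra^{-\delta}$, $0<\delta<1$.
Jensen and Yajima showed that at the resonant times the fundamental
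solution grows, in mean square, like $|x|^{d\nu/2}$, where
$\nu=\delta/(1-\delta)$. We determine when this law holds pointwise.
It holds for all such potentials if and only if $d=1$, and for all
time-independent ones if and only if $d\leq2$. In the other dimensions
both the upper and the lower bound can fail, and the optimal growth
exponents for the two classes are $(d-1)\nu$ and $(d-\frac32)\nu$.
If the higher derivatives of the potential decay fast enough, we obtain
an asymptotic formula in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
We study the fundamental solution $E(t,x,y)$ of the equation
\begin{equation}\label{eq}
i\partial_tu=H_0u+W(t,x)u,\qquad
H_0=-\tfrac12\Delta+\tfrac12|x|^2,\quad x\in\R^d,
\end{equation}
that is, the solution with initial datum $\delta_y$. We fix $y\in\R^d$ and
a \emph{resonant time} $T=m\pi$, where $m\geq1$ is an integer. The
potential $W$ is real, and all its $x$-derivatives are continuous on
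$[0,T]\times\R^d$. Given $0<\delta<1$, we call $W$ \emph{admissible} if:

\smallskip
\noindent(i) $|\partial_x^\alpha W(t,x)|\leq C_\alpha$ for $|\alpha|\geq2$;

\noindent(ii) for one fixed choice of the sign and some $c_1,c_2>0$,
\[
c_1\la x\ra^{-\delta}I\leq\pm\partial_x^2W(t,x)\leq c_2\la x\ra^{-\delta}I.
\]

For $W=0$, the distribution $E(T,\cdot,y)$ is a point mass at $(-1)^my$.
This singularity survives bounded, and more generally sublinear,
perturbations \cite{Z,KRY}. Superlinear perturbations can remove it, and
for admissible $W$ the kernel is smooth (see \cite{Y,D,JY}). The question
is then how large it is. Throughout the paper,
\[
\nu=\frac{\delta}{1-\delta}.
\]
The density of the classical paths which leave $y$ and arrive near $x$
predicts that
\begin{equation}\label{law}
|E(T,x,y)|\asymp|x|^{d\nu/2}\qquad\text{for all large }|x|.
\end{equation}
Martinez and Yajima \cite{MY} proved a semiclassical counterpart of this
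law, in which $x$ and $y$ are fixed and the Planck constant tends to zero.
For \eqref{eq} itself, Jensen and Yajima \cite{JY} proved it in mean
square: the average of $|E(T,x,y)|^2$ over a shell $|x|\asymp R$ is
comparable to $R^{d\nu}$. To our knowledge, it has remained open whether
\eqref{law} holds pointwise. Our first result answers this question in
every dimension.

\begin{theorem}\label{main}
$(a)$ The law \eqref{law} holds for every admissible $W$ if $d=1$, and for
every time-independent admissible $W$ if $d=2$.

\noindent$(b)$ If $d\geq2$, there is an admissible $W$ such that
\[
\liminf_{|x|\to\infty}\frac{|E(T,x,y)|}{|x|^{d\nu/2}}=0,\qquad
\limsup_{|x|\to\infty}\frac{|E(T,x,y)|}{|x|^{d\nu/2}}=\infty .
\]
If $d\geq3$, it can be chosen independent of $t$.
\end{theorem}

Where \eqref{law} fails, the next theorem gives the correct exponent. It
exceeds $d\nu/2$ from $d=3$ on for general potentials, and from $d=4$ on
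for time-independent ones.

\begin{theorem}\label{sharp}
Consider one of the following classes, with the corresponding $\sigma$:

$(a)$ all admissible potentials, with $d\geq2$ and $\sigma=d-1$;

$(b)$ the time-independent admissible potentials, with $d\geq3$ and
$\sigma=d-\frac32$.

\noindent For every $W$ in the class and every $\eps>0$,
\begin{equation}\label{upper}
|E(T,x,y)|\lesssim\la x\ra^{\sigma\nu+\eps}.
\end{equation}
Moreover, the class contains a potential for which
\begin{equation}\label{lower}
\limsup_{|x|\to\infty}|x|^{-\sigma\nu}|E(T,x,0)|>0.
\end{equation}
\end{theorem}

Our counterexamples oscillate at or below the scale $\la x\ra^{\delta/2}$.
Such oscillation is needed, as the following result shows.

\begin{theorem}\label{regular}
Let $d\geq1$, let $W$ be admissible, and suppose that
\begin{equation}\label{reg}
|\partial_x^\alpha W(t,x)|\leq C_\alpha\la x\ra^{-\delta|\alpha|/2},
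\qquad|\alpha|\geq2.
\end{equation}
Then the upper bound in \eqref{law} holds. If in addition
$\partial_x^\alpha W=o(|x|^{-3\delta/2})$ for $|\alpha|=3$, uniformly in
$t$, then \eqref{law} holds and, as $|x|\to\infty$,
\[
|E(T,x,y)|\sim(2\pi)^{-d/2}
\Big|\det\int_0^T\sin^2t\;\partial_x^2W(t,\gamma(t))\,dt\Big|^{-1/2},
\]
where $\gamma$ is the unique classical path from $y$ to $x$ in time $T$.
\end{theorem}

In particular, this formula applies to $W=\la x\ra^{2-\delta}$ and to
every admissible symbol of order $2-\delta$.

The proofs start from a decomposition of $\delta_y$ into wave packets, a
standard device \cite{CF,KT}. The remainder is summed in absolute value
after a change of variables along the flow, as in the Schur-type estimates
for Gabor matrices in \cite[Section 5]{CN}. What is left is an integral
$\int e^{-iF}$, where $\pm F$ is uniformly convex but has only two
controlled derivatives. In one variable such an integral is bounded above
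and below. In two or more variables it can take any complex value. If $W$
does not depend on $t$, averaging along the paths makes $F$ almost
quadratic in the radial variable, and this shifts the threshold by one
dimension. For \eqref{lower} we let the potential oscillate in phase with
the first Born term, an idea used by Goldberg and Visan \cite{GV} for
compactly supported potentials.

Section \ref{prelim} contains the classical estimates, the wave packet
formula and two lemmas on Fresnel integrals. General potentials are treated
in Section \ref{general} and time-independent ones in Section
\ref{static}. Theorem \ref{regular} is proved in Section \ref{smooth}, and
Section \ref{counter} contains the counterexamples.

\medskip
\textbf{Notation.} We write $\la x\ra=(1+|x|^2)^{1/2}$ and
$W''=\partial_x^2W$. The sign $\pm$ is the one in (ii), except in
Subsection \ref{born}. We write $a\lesssim b$ for $a\leq Cb$, and
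$a\asymp b$ for $a\lesssim b\lesssim a$. A family of functions is
$O_\cS(a)$ if each of its Schwartz seminorms is $O(a)$. Implicit constants
depend on $W$ only through the constants in the hypotheses and
$\sup_t|\nabla W(t,0)|$; we call these the \emph{constants of $W$}. The
number $\eps>0$ is arbitrarily small; in particular $\eps<1/8$ and
$\delta(1+\eps)<1$. We fix a window $\f\in C_0^\infty(\R^d)$ which is a
product of functions of one variable, each equal to $1$ near $0$.

\section{Preliminary results}\label{prelim}

\subsection{The classical flow}
Let $X(t,\eta)$ solve
\[
\ddot X=-X-\nabla W(t,X),\qquad X(0)=y,\quad\dot X(0)=\eta,
\]
and set
\[
q=(-1)^mX(T,\eta),\quad p=(-1)^m\dot X(T,\eta),\quad
A(\eta)=\int_0^T\sin^2t\;W''(t,X)\,dt .
\]

\begin{lemma}\label{flow}
Let $\lambda=|\eta|$ be large and $h=\lambda^{-\delta}$. For
$0\leq t\leq T$, $L>0$ and $0<\gamma<1$,
\begin{gather}
X=\eta\sin t+O(\lambda h),\qquad\dot X=\eta\cos t+O(\lambda h),\label{X}\\
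|\{t:|X|\leq L\}|\lesssim L/\lambda,\qquad
\int_0^T\la X\ra^{-\gamma}dt\lesssim\lambda^{-\gamma},\label{time}\\
\partial_\eta X=I\sin t+O(h),\qquad
\partial_\eta q=A+O(h^2),\qquad\pm A\asymp hI,\label{dq}\\
\partial_\eta p=I-\int_0^T\sin t\cos t\;W''(t,X)\,dt+O(h^2)=I+O(h).\label{dp}
\end{gather}
Moreover, if $|\eta'|\leq\lambda$, then
\begin{equation}\label{mono}
\pm(q(\eta)-q(\eta'))\cdot(\eta-\eta')\gtrsim h|\eta-\eta'|^2 .
\end{equation}
The constants do not involve derivatives of $W$ of order greater than two.
\end{lemma}

\begin{proof}
By (ii), $|\nabla W|\lesssim\la x\ra^{1-\delta}$. Gronwall's inequality
gives $|X|\lesssim\lambda$ and $|\partial_\eta X|\lesssim1$, the latter for
all $\eta$. Then \eqref{X} follows from
\begin{equation}\label{duh}
X(t)=y\cos t+\eta\sin t-\int_0^t\sin(t-s)\nabla W(s,X(s))\,ds .
\end{equation}
In the first part of \eqref{time} we may take $L\leq\lambda/4$. Then
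$|X|\leq L$ forces $|\sin t|\leq1/2$. On each of the $m+1$ intervals where
this holds, $X\cdot\eta/\lambda$ is monotone with speed at least
$\lambda/2$. This proves the first part, and a dyadic sum over $L$ gives
the second.

In particular $\int_0^T|W''(t,X)|\,dt\lesssim h$. Together with (ii) and
$|X|\lesssim\lambda$, this shows that $\pm A\asymp hI$. Differentiating
\eqref{duh} gives $\partial_\eta X=I\sin t+O(h)$. We insert this expression
once more in the derivatives of \eqref{duh}, at $t=T$, and obtain the rest
of \eqref{dq} and \eqref{dp}.

For \eqref{mono}, let $e$ be the direction of $\eta-\eta'$ and integrate
$\pm e\cdot(\partial_\eta q)e$ along the segment $[\eta',\eta]$. This
function is $\gtrsim h$ outside a fixed ball and is bounded inside it. If
the segment meets that ball, its length is at least $\lambda/2$. The
bounded loss is then absorbed, because $h\lambda\to\infty$.
\end{proof}

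By \eqref{X} and \eqref{mono}, $|q(\eta)|\asymp|\eta|^{1-\delta}$ for large
$|\eta|$, and $\pm q(\eta)\cdot\eta/|\eta|\to\infty$. Hence $q$ is onto, by
Brouwer's theorem. For large $|x|$ the solution $\eta_x$ of $q(\eta)=x$ is
unique, by \eqref{mono}. From now on $|x|$ is large, and
\[
\lambda=|\eta_x|,\qquad h=\lambda^{-\delta}\asymp|x|^{-\nu},\qquad
B=\{\eta:|\eta-\eta_x|<\lambda/2\}.
\]
On $B$ we have $|x-q|\asymp h|\eta-\eta_x|$. Outside $B$ we have
$|x-q|\gtrsim(|\eta|+\lambda)^{1-\delta}$. Therefore, for large $N$,
\begin{equation}\label{schur}
\int_{\R^d}\la x-q(\eta)\ra^{-N}d\eta\lesssim h^{-d}.
\end{equation}

\begin{remark}\label{negl}\rm
Let $\{f_\eta\}$ be bounded in $\cS$. By \eqref{schur}, the region
$|x-q|\gtrsim h^{-\eps}$ contributes $O(h^N)$ to
$\int|f_\eta(x-q)|\,d\eta$, for every $N$. In the remaining region,
$|\eta-\eta_x|\lesssim h^{-1-\eps}=o(\lambda)$.
\end{remark}

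\subsection{Wave packets}
Let $Q(t,z)$ be real, with continuous $z$-derivatives satisfying
$|\nabla Q|\leq C\la z\ra$ and $|\partial_z^\alpha Q|\leq C_\alpha$ for
$|\alpha|\geq2$. Then $-\frac12\Delta+Q$ generates a unitary propagator
which acts continuously on $\cS$ and on $\cS'$ \cite{F1,F2}. For times in
$[0,T]$, its bounds on $\cS$ depend only on $C$ and the $C_\alpha$. To see
this, commute the equation with $z^\alpha\partial^\beta$ and apply
Gronwall's inequality to
$\sum_{|\alpha|+|\beta|\leq N}\|z^\alpha\partial^\beta u\|_{L^2}$.

Interpolation between (i) and (ii) on unit balls gives
\begin{equation}\label{interp}
|\partial_x^\alpha W(t,x)|\lesssim\la x\ra^{-\delta(1-\eps)},
\qquad|\alpha|\geq2 .
\end{equation}
Define
\begin{align*}
V_X(t,z)&=W(t,X+z)-W(t,X)-z\cdot\nabla W(t,X),\\
G(t,X)&=-ie^{itH_0}V_X(t,\cdot)e^{-itH_0}\f+\sin t\cos t\;\Delta W(t,X)\,\f .
\end{align*}
By \eqref{interp} and Taylor's formula, $V_X$ and all its derivatives in
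$(X,z)$ are $O(\la X\ra^{-\delta(1-\eps)}\la z\ra^3)$.

Let $S(t,\eta)=\int_0^t(\frac12|\dot X|^2-\frac12|X|^2-W(s,X))\,ds$ be the
action, and put
\[
\Theta(\eta)=S(T,\eta)+p\cdot(x-q),\qquad
K(x)=e^{imd\pi/2}(2\pi)^dE(T,(-1)^mx,y).
\]
The first variation of the action gives $dS(T,\cdot)=p\cdot dq$, so that
\begin{equation}\label{dTheta}
d\Theta=(x-q)\cdot dp .
\end{equation}

\begin{proposition}\label{packets}
There is a bounded family $\{\Psi_\eta\}$ in $\cS$ such that, for all $x$,
\begin{equation}\label{rep}
K(x)=\int_{\R^d}e^{i\Theta(\eta)}\Psi_\eta(x-q(\eta))\,d\eta .
\end{equation}
For $\eta\in B$, the function
$r_\eta=\Psi_\eta-\det(\partial_\eta p)\,\f$ satisfies
\begin{equation}\label{r}
r_\eta=\int_0^TG(t,X(t,\eta))\,dt+O_\cS(h^{2-2\eps})=O_\cS(h^{1-\eps}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_\eta$ solve
\begin{equation}\label{profile}
i\partial_t\psi_\eta=\big(H_0+V_{X(t,\eta)}(t,\cdot)\big)\psi_\eta,
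\qquad\psi_\eta(0)=\f .
\end{equation}
These functions are bounded in $\cS$, uniformly in $t$ and $\eta$. Direct
substitution shows that
\[
e^{i(S+\dot X\cdot(x-X))}\psi_\eta(t,x-X)
\]
solves \eqref{eq} with datum $e^{i\eta\cdot(x-y)}\f(x-y)$. The integral of
these data over $\eta$ converges in $\cS'$ to $(2\pi)^d\delta_y$. Put
$\Psi_\eta=e^{iTH_0}\psi_\eta(T)$. Since
$e^{-iTH_0}f(z)=e^{-imd\pi/2}f((-1)^mz)$, we obtain \eqref{rep}. Because
$|q|\gtrsim|\eta|^{1-\delta}$ at infinity, the integral converges
absolutely and defines a continuous function of polynomial growth.

For $\eta\in B$, Duhamel's formula and \eqref{time} give
$\psi_\eta(t)=e^{-itH_0}\f+O_\cS(h^{1-\eps})$. A second application gives
\[
\Psi_\eta=\f-i\int_0^Te^{itH_0}V_Xe^{-itH_0}\f\,dt+O_\cS(h^{2-2\eps}).
\]
Expanding the determinant by means of \eqref{dp} yields \eqref{r}.
\end{proof}

\begin{remark}\label{cont}\rm
Suppose that admissible potentials $W_j$ have common constants, and that
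they converge to $W$ locally uniformly with all their $x$-derivatives.
Then the corresponding kernels converge at every $x$. Indeed, for each
$\eta$ the paths converge, and $\Psi_\eta$ converges in $\cS$ by Duhamel's
formula. Dominated convergence then applies in \eqref{rep}.
\end{remark}

\subsection{Fresnel integrals}
The next two lemmas are the source of the dimension thresholds.

\begin{lemma}\label{one}
Let $f\in C^{1,1}(\R)$ be real, with $f(0)=f'(0)=0$ and $\pm f''\asymp1$
a.e. Let $\{\omega_M\}_{M\geq1}$ be bounded in $C^1(\R)$, supported in a
fixed bounded interval, and such that $\omega_M(0)\to1$. Then
\[
\lim_{M\to\infty}\int_\R e^{-if}\omega_M(f'/M)\,d\theta
=\int_\R e^{-if}\,d\theta\neq0,
\]
where the last integral is improper.
\end{lemma}

\begin{proof}
The derivatives of $1/f'$ and of $\omega_M(f'/M)/f'$ are $O(\theta^{-2})$,
uniformly in $M$. One integration by parts therefore bounds the part
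$|\theta|>L$ of both integrals by $C/L$. This proves the convergence.

For the nonvanishing we may take $f$ convex. On $(0,\infty)$, regard
$g=1/f'$ as a function of $s=f(\theta)$. It is strictly decreasing, so
\[
\int_0^\infty\sin f\,d\theta=\sum_{j\geq0}\int_0^\pi
\big(g(s+2j\pi)-g(s+(2j+1)\pi)\big)\sin s\,ds>0 .
\]
The same holds on the negative half-line.
\end{proof}

\begin{lemma}\label{two}
Let $n\geq2$, $\eps_0>0$ and $Z\in\mathbb C$. There is a real
$b\in C_0^\infty(\R^n\setminus\{0\})$ with $\|b''\|_\infty\leq\eps_0$ such
that, as an oscillatory integral,
\[
\int_{\R^n}e^{-i(|\theta|^2/2+b(\theta))}\,d\theta=Z .
\]
\end{lemma}

\begin{proof}
For large $N$, choose $0\leq\chi_N\leq1$ supported in
$N\leq|\theta|\leq2N^2$, equal to $1$ on $2N\leq|\theta|\leq N^2$, and with
$|\partial^\alpha\chi_N|\lesssim|\theta|^{-|\alpha|}$. Since $n\geq2$, we
have $L_N=\int\chi_N|\theta|^{-2}d\theta\to\infty$. For $z\in\mathbb C$,
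$|z|\leq1$, put
\[
b_z=\eps_1\chi_N|\theta|^{-2}\,\mathrm{Re}\big(ze^{i|\theta|^2/2}\big).
\]
Then $\|b_z''\|_\infty\leq\eps_0$ for a small $\eps_1>0$ independent of $N$.

Expand $e^{-ib_z}=1-ib_z+O(b_z^2)$. The first term gives a constant, and
the last gives $O(N^{-2}L_N)$. One integration by parts shows that
$\int e^{-i|\theta|^2}\chi_N|\theta|^{-2}d\theta$ is also $O(N^{-2}L_N)$.
Hence the integral in the statement equals
$-\frac i2\eps_1L_N(z+o(1))$, uniformly in $|z|\leq1$. It is continuous in
$z$, so by Brouwer's theorem it takes the value $Z$ when $N$ is large.
\end{proof}

\section{Estimates for general potentials}\label{general}
By \eqref{dp}, the map
\[
\zeta=h^{1/2}\big(p(\eta)-p(\eta_x)\big)
\]
is a diffeomorphism on $B$, and its image contains the ball
$D=\{|\zeta|<h^{1/2}\lambda/4\}$. Put
\[
F=\Theta(\eta_x)-\Theta(\eta),\qquad\xi=h^{-1/2}(q-x),
\]
and regard these also as functions of $\zeta\in D$. By \eqref{dTheta} and
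Lemma \ref{flow},
\begin{equation}\label{F}
F(0)=0,\qquad\nabla_\zeta F=\xi,\qquad
F''=\partial_\zeta^2F=h^{-1}A+O(h).
\end{equation}
Thus $\pm F''\asymp I$ and $|\xi|\asymp|\zeta|$. The law \eqref{law} says
that $|J|\asymp1$, where
\[
J(x)=h^{d/2}e^{-i\Theta(\eta_x)}K(x).
\]
For $1\leq M\leq h^{-1/2}$, Proposition \ref{packets} gives
$J=J_M+J_M'+J''$, with
\begin{align*}
J_M&=\int_De^{-iF}\f(-\xi/M)\,d\zeta,\\
J_M'&=\int_De^{-iF}\big(\f(-h^{1/2}\xi)-\f(-\xi/M)\big)\,d\zeta,\\
J''&=h^{d/2}\int_{\R^d}e^{-iF}r_\eta(x-q)\,d\eta .
\end{align*}
One integration by parts turns the second term into
\begin{equation}\label{parts}
J_M'=-i\int_De^{-iF}\tr\big(P(\xi)F''\big)\,d\zeta .
\end{equation}
Here $P$ is the Jacobian matrix of
$\xi\mapsto\xi|\xi|^{-2}(\f(-h^{1/2}\xi)-\f(-\xi/M))$. It is supported in
$M\lesssim|\xi|\lesssim h^{-1/2}$ and satisfies
$|\partial^\alpha P|\lesssim|\xi|^{-2-|\alpha|}$. Using \eqref{r},
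\eqref{schur} and Remark \ref{negl} for the third term, we get
\begin{equation}\label{crude}
|J_M'|\lesssim\int_{M\lesssim|\zeta|\lesssim h^{-1/2}}
\frac{d\zeta}{|\zeta|^2},\qquad|J''|\lesssim h^{1-d/2-\eps}.
\end{equation}

\begin{proof}[Proof of \eqref{upper} in case $(a)$]
Take $M=1$. For $d\geq2$, \eqref{crude} gives $|J|\lesssim h^{1-d/2-\eps}$.
Thus $|K|\lesssim h^{1-d-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(a)$ for $d=1$]
By \eqref{crude},
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{|x|\to\infty}|J-J_M|=0 .
\end{equation}
Take any sequence $|x_j|\to\infty$. By \eqref{F}, along a subsequence the
phases $F$ converge in $C^1_{\rm loc}$ to some $F_\infty\in C^{1,1}$, with
$F_\infty(0)=0$, $\nabla F_\infty(0)=0$ and $\pm F_\infty''\asymp I$. Along
this subsequence,
\begin{equation}\label{limit}
J_M\longrightarrow\int e^{-iF_\infty}\f(-\nabla F_\infty/M)\,d\zeta .
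\end{equation}
By Lemma \ref{one}, the right-hand side has a finite nonzero limit as
$M\to\infty$. By \eqref{tight}, $J(x_j)$ tends to that limit along the
subsequence. The original sequence was arbitrary, so $|J|\asymp1$.
\end{proof}

\section{Estimates for time-independent potentials}\label{static}
In this section $d\geq2$ and $W=W(x)$. We use polar coordinates
$\eta=\varrho\omega$, $|\omega|=1$. Away from the turning points, a change
of $\varrho$ almost amounts to a reparametrization of the path. The
following lemma makes this precise.

\begin{lemma}\label{radial}
Let $\Gamma(t,X)$ take values in a Banach space, with
\[
\|\Gamma\|+\|\partial_t\Gamma\|+\|\nabla_X\Gamma\|
\lesssim\la X\ra^{-\delta(1-\eps)}.
\]
For $0<\tau\leq1/2$, split $\int_0^T\Gamma(t,X(t,\eta))\,dt=a_1+a_2$, where
$a_1$ is the part on which $|\cos t|\geq\tau$. Then, on $B$,
\[
\|\partial_\varrho a_1\|\lesssim h^{2-\eps}/\tau,\qquad
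\|a_2\|\lesssim\tau h^{1-\eps}.
\]
\end{lemma}

\begin{proof}
Where $|\cos t|\leq1/2$ we have $|X|\asymp\lambda$, and hence
$\|\Gamma\|\lesssim h^{1-\eps}$. This gives the bound for $a_2$. Where
$|\cos t|\geq\tau$, \eqref{X} and \eqref{dq} give
\[
\partial_\varrho X=\varrho^{-1}\tan t\;\dot X+O(h/\tau).
\]
Therefore, by \eqref{time},
\[
\partial_\varrho a_1=\frac1\varrho\int_{|\cos t|\geq\tau}\tan t\,
\Big(\frac d{dt}\big[\Gamma(t,X)\big]-\partial_t\Gamma\Big)dt
+O(h^{2-\eps}/\tau).
\]
Integrate the total derivative by parts. The boundary terms at $0$ and $T$
vanish. The other boundary terms are $O(h^{1-\eps}/\tau)$. So are the
integrals of $\|\Gamma\|/\cos^2t$ and of $|\tan t|\,\|\partial_t\Gamma\|$,
as one sees by treating $|\cos t|\leq1/2$ separately. We conclude because
$1/\varrho\lesssim h$.
\end{proof}

Since $W$ does not depend on $t$, the lemma applies to
$\Gamma=\sin^2t\,W''(X)$. It also applies to $\Gamma=G$, in each of a
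sequence of norms defining the topology of $\cS$.

\begin{lemma}\label{ray}
Let $1\lesssim R\lesssim h^{-1/2-\eps}$. Suppose that $a\in C^1$ is
supported in $\{\eta\in B:|\xi|\leq R\}$, with $|a|\lesssim1$ and
$|\partial_\varrho a|\lesssim h^{1/2}$. Then
\[
h^{d/2}\Big|\int e^{-iF}a\,d\eta\Big|\lesssim R^{d-1}\log(2+R).
\]
\end{lemma}

\begin{proof}
The directions $\omega$ which meet the support of $a$ form a set of measure
$O((Rh^{-1/2}/\lambda)^{d-1})$. With $s=h^{1/2}\varrho$, it is thus enough
to bound $\int e^{-iF}a\,(\varrho/\lambda)^{d-1}ds$ by $C\log(2+R)$ on each
ray. The amplitude and its $s$-derivative are bounded.

Let $\ell=\xi\cdot\omega$. By \eqref{dq}, \eqref{dp} and \eqref{dTheta},
\[
\pm\partial_s\ell\asymp1,\qquad\partial_sF=\ell+O(hR)=\ell+O(1).
\]
The part $|\ell|\leq1$ contributes $O(1)$. On the rest we write
$e^{-iF}=i\ell^{-1}\partial_se^{-iF}+O(|\ell|^{-1})$ and integrate by
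parts. The result is $O(1+\int_{1\leq|\ell|\leq R}|\ell|^{-1}ds)$.
\end{proof}

\begin{proposition}\label{gain}
With $R$ running over the dyadic numbers such that
$M\lesssim R\lesssim h^{-1/2}$,
\begin{gather*}
|J_M'|\lesssim\sum_R\big(R^{d-3}\log(2+R)+h^{1/2-2\eps}R^{d-2}\big),\\
|J''|\lesssim h^{(3-d)/2-(d+1)\eps}.
\end{gather*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{radial} with $\tau=h^{1/2-\eps}$. Together with \eqref{F}
and \eqref{dp}, it gives
\[
F''\det(\partial_\eta p)=A_1+O(h^{1/2-2\eps}),\qquad
|A_1|\lesssim1,\quad|\partial_\varrho A_1|\lesssim h^{1/2}.
\]
In \eqref{parts} we return to the variable $\eta$ and split $P$ into smooth
pieces $P_R$ supported where $|\xi|\asymp R$. The first estimate follows by
applying Lemma \ref{ray} to $a=R^2\tr(P_R(\xi)A_1)$ and bounding the error
in absolute value.

In the same way, \eqref{r} gives
$r_\eta=r^1_\eta+O_\cS(h^{3/2-2\eps})$, where
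$r^1_\eta=O_\cS(h^{1-\eps})$ and $\partial_\varrho r^1_\eta=O_\cS(h^{3/2})$.
By \eqref{schur}, the error contributes $O(h^{(3-d)/2-2\eps})$ to $J''$. In
the remaining term, Remark \ref{negl} allows us to insert the factor
$\f(h^\eps(x-q))$. We then apply Lemma \ref{ray} with
\[
a=h^{\eps-1}r_\eta^1(x-q)\,\f(h^\eps(x-q)),\qquad R\asymp h^{-1/2-\eps}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{upper} in case $(b)$]
For $d\geq3$ and $M=1$, Proposition \ref{gain} gives
$|J|\lesssim h^{(3-d)/2-(d+1)\eps}$. Thus
$|K|\lesssim h^{3/2-d-(d+1)\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(a)$ for $d=2$]
Proposition \ref{gain} implies \eqref{tight}. As in the case $d=1$, it
remains to show that the right-hand side of \eqref{limit} has a finite
nonzero limit. We may assume that $\eta_x/|\eta_x|\to e$ along the
subsequence. Note that $F''\to F''_\infty$ weak-$*$ on bounded sets.

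Fix $s\in\R$, and let $\Phi_s$ be the map
$\eta\mapsto\eta+sh^{-1/2}\eta/|\eta|$ written in the variable $\zeta$. By
\eqref{dp}, it converges in $C^1_{\rm loc}$ to the translation by $se$.
Lemma \ref{radial} with $\tau=h^{1/4}$, together with \eqref{F}, shows that
\[
F''\circ\Phi_s-F''=O(h^{1/4-\eps})
\]
on bounded sets. Integrating against a test function and changing
variables, we find that $F_\infty''$ is invariant under translations along
$e$. Hence $\partial_eF_\infty$ is linear.

Completing the square gives linear coordinates $(s,\theta)$, with Jacobian
$1$, in which
\[
F_\infty=\tfrac12\mu s^2+f(\theta).
\]
Here $\mu\neq0$, and $f$ satisfies the hypotheses of Lemma \ref{one}. The
cutoff in \eqref{limit} becomes $\tilde\f(s/M,f'(\theta)/M)$, with
$\tilde\f\in C_0^\infty$ and $\tilde\f(0)=1$. Let
$c_\mu=\int e^{-i\mu s^2/2}ds\neq0$ and
\[
\omega_M(v)=c_\mu^{-1}\int e^{-i\mu s^2/2}\tilde\f(s/M,v)\,ds .
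\]
By Parseval's formula in $s$, $\omega_M\to\tilde\f(0,\cdot)$ in $C^1$. By
Lemma \ref{one}, the required limit is $c_\mu\int e^{-if}d\theta\neq0$.
\end{proof}

\section{Potentials with decaying higher derivatives}\label{smooth}

\begin{proposition}\label{fresnel}
Let $W$ be admissible and satisfy \eqref{reg}. For each $M\geq1$ and all
sufficiently large $|x|$,
\begin{equation}\label{local}
J(x)=\int e^{-iF}\f(\zeta/M)\,d\zeta+O(M^{-1})+O(M^dh^{1-\eps}).
\end{equation}
This holds uniformly over potentials with common constants.
\end{proposition}

\begin{proof}
On $B$, \eqref{X} and \eqref{dq} give
\begin{equation}\label{first}
|\sin t|+|\partial_\eta X|\lesssim h+|X|/\lambda
\lesssim h^{1/2}\la X\ra^{\delta/2}.
\end{equation}
We claim that
\begin{equation}\label{higher}
|\partial_\eta^\beta X|+|\partial_\eta^\beta\dot X|
\lesssim h^{(|\beta|+1)/2},\qquad|\beta|\geq2.
\end{equation}
Indeed, $\partial_\eta^\beta X$ solves the linearized Newton equation with
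zero data. The source is a sum of terms
\[
\partial_x^{j+1}W(t,X)(\partial_\eta^{\beta_1}X,\dots,\partial_\eta^{\beta_j}X),
\qquad j\geq2,\quad\textstyle\sum\beta_i=\beta .
\]
By \eqref{first} and induction,
$|\partial_\eta^{\beta_i}X|\lesssim h^{|\beta_i|/2}\la X\ra^{\delta/2}$. So
by \eqref{reg} the source is $O(h^{|\beta|/2}\la X\ra^{-\delta/2})$, and
\eqref{time} gives \eqref{higher}.

The same computation shows that
$|\partial_\eta^\beta\partial_z^\alpha V_{X(t,\eta)}|
\lesssim h^{|\beta|/2}\la z\ra^{N}$ for some $N=N(\alpha,\beta)$.
Differentiating \eqref{profile} and using Duhamel's formula inductively, we
get $\partial_\eta^\beta\Psi_\eta=O_\cS(h^{|\beta|/2})$. Thus $\zeta$,
$\xi$ and $\Psi_\eta$ have bounded derivatives of every positive order with
respect to $h^{1/2}\eta$. By \eqref{dp}, the same is true with respect to
$\zeta$.

By Remark \ref{negl}, $J=\int e^{-iF}a\,d\zeta+O(h)$, where
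\[
a=\f(h^\eps(x-q))\,\Psi_\eta(x-q)/\det(\partial_\eta p).
\]
This amplitude is compactly supported in $D$ and is bounded with all its
derivatives. So are the derivatives of $F$ of order at least two, while
$|\nabla F|\asymp|\zeta|$. After $d+1$ integrations by parts, the part of
the integral with the factor $1-\f(\zeta/M)$ is $O(M^{-1})$. On the support
of $\f(\zeta/M)$ we have $a=1+O(h^{1-\eps})$, by \eqref{r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
The upper bound is \eqref{local} with $M=1$. Under the additional
hypothesis, \eqref{first} gives
\[
h^{-3/2}|\partial_\eta A|\lesssim
\int_0^T\la X\ra^{3\delta/2}|\partial_x^3W(t,X)|\,dt\longrightarrow0 .
\]
Here we use that the integrand is bounded, and that by \eqref{time} it is
small outside a set of small measure. By \eqref{F}, the difference
$F(\zeta)-\frac12h^{-1}A(\eta_x)\zeta\cdot\zeta$ tends to $0$ locally
uniformly. Letting $|x|\to\infty$ and then $M\to\infty$ in \eqref{local},
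we obtain
\[
|J|=(2\pi)^{d/2}|\det(h^{-1}A(\eta_x))|^{-1/2}+o(1).
\]
This is the stated formula, and \eqref{law} follows from \eqref{dq}.
\end{proof}

\section{Counterexamples and sharpness of the exponents}\label{counter}
All our examples are perturbations of
\[
W_*(x)=\kappa^{-1}\la x\ra^{2-\delta},\qquad
\kappa=(2-\delta)\int_0^T|\sin t|^{2-\delta}dt .
\]
Along the paths of any admissible potential, if $\eta/\lambda\to e_1$, then
\begin{equation}\label{Q}
h^{-1}\int_0^T\sin^2t\;W_*''(X)\,dt\longrightarrow
Q_*=\mathrm{diag}(1-\delta,1,\dots,1).
\end{equation}
This follows from \eqref{X} by dominated convergence, since
\eqref{first} holds for every admissible potential. The convergence is
uniform over potentials with common constants. For $W_*$, the path with
initial position $0$ and initial velocity $\varrho\omega$ has the form
$X_\varrho(t)\omega$, with $X_\varrho$ scalar.

Call a smooth potential $W$ \emph{elementary} if $W-W_*$ has compact
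support and $\frac12W_*''\leq W''\leq2W_*''$. Such a potential is
admissible and satisfies \eqref{reg}. All our perturbations vanish near the
origin, so Lemma \ref{flow} holds with the same constants at every stage.
There is $\eps_*>0$, independent of $W$, such that $W+w_\lambda$ is again
elementary for large $\lambda$ whenever
\begin{equation}\label{w}
\begin{gathered}
\supp w_\lambda(t,\cdot)\subset\{\lambda/8\leq|x|\leq2\lambda\},\qquad
\|w_\lambda''\|_\infty\leq\eps_*\lambda^{-\delta},\\
\|\partial_x^\alpha w_\lambda\|_\infty\to0\quad\text{as }\lambda\to\infty,
\qquad|\alpha|\geq2 .
\end{gathered}
\end{equation}

\begin{remark}\label{glue}\rm
It is enough to produce the desired behavior at one point at a time.
Suppose that, starting from $W_0=W_*$, the $j$-th step provides a family
$w_\lambda$ satisfying \eqref{w} and points $x_\lambda\to\infty$. Put
$W_j=W_{j-1}+w_{\lambda_j}$ and $x_j=x_{\lambda_j}$, and let $K_j$ be the
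kernel for $W_j$. We choose $\lambda_j$ so large that the shells in
\eqref{w} are disjoint, that
$\|\partial_x^\alpha w_{\lambda_j}\|_\infty\leq1$ for $2\leq|\alpha|\leq j$,
and that
\[
|K_j(x_i)-K_{j-1}(x_i)|\leq2^{-j},\qquad i<j .
\]
The last requirement can be met by Remark \ref{cont}. The $W_j$ then have
common constants and converge to an admissible $W$, which is
time-independent if they are. By Remark \ref{cont} again, its kernel
satisfies $|K(x_j)-K_j(x_j)|\leq1$ for all $j$.
\end{remark}

\subsection{Failure of the pointwise law}

\begin{proof}[Proof of Theorem \ref{main}$(b)$]
Let $W$ be elementary, $Z\in\mathbb C$ and $h=\lambda^{-\delta}$. We shall
construct $w_\lambda$ satisfying \eqref{w} such that, for the potential
$W+w_\lambda$ and the point $x_\lambda=q(\lambda e_1)$,
\begin{equation}\label{target}
|J(x_\lambda)|\longrightarrow c|Z|,\qquad c=c(d,\delta)>0 .
\end{equation}
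The theorem then follows from Remark \ref{glue}, with $Z=j$ at the even
steps and $Z=0$ at the odd ones.

Let first $d\geq3$, and write $x=(x_1,x')$. Choose
$\chi\in C_0^\infty((\frac14,\frac34))$ with $\int_0^T\chi(\sin t)\,dt=1$.
Take $b$ from Lemma \ref{two} with $n=d-1$, and set
\[
w_\lambda(x)=\chi(x_1/\lambda)\,b\big(h^{1/2}\lambda x'/x_1\big).
\]
Each derivative in $x'$ produces a factor $O(h^{1/2})$. Each derivative in
$x_1$ produces a factor $O(1/\lambda)=o(h^{1/2})$. In particular
\[
\|w_\lambda''\|_\infty\leq(16\|\chi\|_\infty\|b''\|_\infty+o(1))h .
\]
So \eqref{w} holds if $\eps_0$ is small. Moreover, $W+w_\lambda$ satisfies
\eqref{reg} with constants independent of $\lambda$.

The gradient of $W+w_\lambda-W_*$ is bounded uniformly in $\lambda$. By
Gronwall's inequality, $X(t,\lambda e_1)=X_\lambda(t)e_1+O(1)$. For bounded
$\zeta$, Lemma \ref{flow} then gives
\begin{equation}\label{tube}
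X(t,\eta)=X_\lambda(t)e_1+h^{-1/2}\zeta\sin t+O(1),\qquad
X_\lambda(t)/\lambda\to\sin t .
\end{equation}
Consequently $h^{-1}\sin^2t\;w_\lambda''(X)$ tends to $\chi(\sin t)$ times
the Hessian of $\zeta\mapsto b(\zeta')$. By \eqref{time}, $W-W_*$
contributes $O(1/\lambda)=o(h)$ to $A$. Now \eqref{F} and \eqref{Q} show
that, locally uniformly,
\[
F\longrightarrow\tfrac12(1-\delta)\zeta_1^2+\tfrac12|\zeta'|^2+b(\zeta').
\]
Let $\lambda\to\infty$ and then $M\to\infty$ in \eqref{local}. Since $\f$
is a product, the limit integral factors, and \eqref{target} follows.

If $d=2$, choose $\chi\in C_0^\infty((\frac\pi4,\frac{3\pi}4))$ with
integral $1$. Take $b$ from Lemma \ref{two} with $n=2$, and set
\[
w_\lambda(t,x)=\chi(t)\,
b\Big(h^{1/2}Q_*^{1/2}\,\frac{x-X_\lambda(t)e_1}{\sin t}\Big).
\]
As before, \eqref{w}, \eqref{reg} and \eqref{tube} hold. This time
$F\to\frac12|Q_*^{1/2}\zeta|^2+b(Q_*^{1/2}\zeta)$, and \eqref{local} again
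gives \eqref{target}.
\end{proof}

\subsection{Sharpness of the exponents}\label{born}
In this subsection $y=0$. The quantities $X,q,p,\Theta$ refer to $W_*$, and
\[
x=q(\lambda e_1),\qquad v=x-q(\eta).
\]
Let $W$ be elementary. We consider perturbations
$w_\lambda=\eps_1h\,g\cos\vartheta$, where $g$ and $\vartheta$ are real
functions of time and position. We assume that, within distance $2/h$ of
$\supp g(t,\cdot)$,
\begin{equation}\label{slow}
|g|+|\nabla\vartheta|\lesssim1,\qquad
|\partial^\alpha g|+|\partial^\alpha\nabla\vartheta|\lesssim h
\quad(|\alpha|\geq1),
\end{equation}
all derivatives being spatial. Let $K^\pm$ be the kernels for
$W\pm w_\lambda$. In the next lemma, $g$, $\vartheta$ and
$k=\nabla\vartheta$ are evaluated at $(t,X(t,\eta))$, and
\[
\Omega=-k\cdot v\cos t+\tfrac12|k|^2\sin t\cos t .
\]

\begin{lemma}\label{response}
Suppose that $g\,\f(v+k\sin t)=0$ on $[0,T]\times B$. Then
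\begin{multline}\label{resp}
K^+(x)-K^-(x)\\
=-i\eps_1h\int_0^T\!\!\int_Be^{i(\Theta-\vartheta+\Omega)}
g\,\f(v-k\sin t)\,d\eta\,dt+O(h^{2-d}).
\end{multline}
The constant in the error may depend on $W$.
\end{lemma}

\begin{proof}
The proof of \eqref{rep} applies to $W\pm w_\lambda$ with the paths of
$W_*$, provided that $(W-W_*\pm w_\lambda)(t,X+z)$ is added to the
potential in \eqref{profile}. The resulting profiles $\Psi_\eta^\pm$ are
bounded in $\cS$.

The whole perturbation of $H_0$ in that equation is
$O((\la X\ra^{-\delta}+h)\la z\ra^3)$, together with its $z$-derivatives.
Hence, for $\eta\in B$, the propagators differ from those of $H_0$ by
$O(h)$ as operators on $\cS$. Duhamel's formula for the difference gives
\[
\Psi^+_\eta-\Psi^-_\eta=-2i\int_0^Te^{itH_0}w_\lambda(t,X+\cdot)
e^{-itH_0}\f\,dt+O_\cS(h^2).
\]
Next,
\[
w_\lambda(t,X+z)=\eps_1h\,g\cos(\vartheta+k\cdot z)+O(h^2\la z\ra^2),
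\]
and the error obeys the same bound after differentiation in $z$. For
$|z|\leq1/h$ this follows from \eqref{slow} and Taylor's formula. For
$|z|>1/h$ it holds because both functions, and all their derivatives, are
$O(h)$.

Finally, since $e^{itH_0}ze^{-itH_0}=z\cos t-i\sin t\,\nabla$, we have
\[
\big(e^{itH_0}e^{-ik\cdot z}e^{-itH_0}\f\big)(v)=e^{i\Omega}\f(v-k\sin t).
\]
The corresponding term with $e^{ik\cdot z}$ vanishes by assumption. We
insert these formulas in \eqref{rep} and bound the errors by \eqref{schur}
and Remark \ref{negl}.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
We shall construct $g$ and $\vartheta$ from $W_*$ alone, with $g$ supported
in the shell of \eqref{w}. Then \eqref{w} holds for a small fixed $\eps_1$.
We shall show that, for large $\lambda$,
\begin{equation}\label{diff}
|K^+(x)-K^-(x)|\geq ch^{-\sigma},
\end{equation}
with $c>0$ independent of $W$. One of the two signs then gives
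$|K^\pm(x)|\geq ch^{-\sigma}/2$, and Remark \ref{glue} concludes the proof.

Let $\supp\f\subset\{|v|<L\}$. Choose a nonzero radial
$\beta\in C_0^\infty$, $\beta\geq0$, supported in $L\leq|v|\leq2L$. Choose
$\chi\in C_0^\infty((\frac12,\frac32))$ with $\chi\geq0$ and $\chi(1)>0$,
supported so close to $1$ that $2L^2|\cot t|\leq1$ whenever
$\chi(\sin t)\neq0$. Then
\begin{equation}\label{positive}
\mathrm{Re}\,e^{-i|v|^2\cot t/2}\geq\cos1
\qquad\text{if }\chi(\sin t)\beta(v)\neq0 .
\end{equation}

\emph{Case $(a)$.} For $\sin t\geq1/2$, the map $\eta\mapsto X(t,\eta)$ is
a diffeomorphism on $B$. Define
\[
g(t,X(t,\eta))=\chi(\sin t)\beta(v),\qquad
\vartheta(t,X(t,\eta))=\Theta(\eta),
\]
and extend $g$ by zero. Lemma \ref{flow}, \eqref{dTheta} and
\eqref{higher} give \eqref{slow}. They also give $k=v/\sin t+O(h)$ on the
support of $g$, so Lemma \ref{response} applies. The integrand in
\eqref{resp} equals
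\[
\chi(\sin t)\beta(v)\big(e^{-i|v|^2\cot t/2}+O(h)\big).
\]
Since $\int_B\beta(v)\,d\eta\asymp h^{-d}$, \eqref{positive} gives
\eqref{diff} with $\sigma=d-1$.

\emph{Case $(b)$.} For $\eta=\varrho\omega$ write $q=q_\varrho\omega$,
$p=p_\varrho\omega$ and $S(T,\eta)=S_\varrho$. Then
\[
\Theta=S_\varrho+p_\varrho(x\cdot\omega-q_\varrho),\qquad
\partial_\varrho\Theta=p_\varrho'\,(x\cdot\omega-q_\varrho).
\]
Define $\Lambda$ by $\Lambda(q_\varrho)=S_\varrho$ for
$|\varrho-\lambda|<\lambda/2$. Then $\Lambda'(q_\varrho)=p_\varrho$. By
Lemma \ref{flow} and \eqref{higher}, $\Lambda^{(j)}=O(h^{-j/2})$ for
$j\geq2$. For a point $Y$ with $Y_1>0$, put $\omega=Y/|Y|$,
$x^\perp=x-(x\cdot\omega)\omega$, and
\[
g(Y)=\chi(|Y|/\lambda)\beta(x^\perp),\qquad
\vartheta(Y)=\Lambda(x\cdot\omega).
\]
We set $g=0$ for $Y_1\leq0$. The function $\vartheta$ is needed only within
distance $2/h$ of $\supp g$. Neither function depends on $t$.

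Recall that $|x|\asymp h\lambda$. In the region just described,
$|Y|\asymp\lambda$, $|x^\perp|\lesssim1$ and $x\cdot\omega=|x|+o(1)$.
Moreover,
\begin{gather*}
\nabla(x\cdot\omega)=x^\perp/|Y|=O(1/\lambda),\\
|\partial^\alpha(x\cdot\omega)|+|\partial^\alpha x^\perp|
\lesssim h\lambda^{1-|\alpha|}.
\end{gather*}
Since $1/\lambda\leq h$, the chain rule gives \eqref{slow}.

Let $\varrho_\omega$ solve $q_\varrho=x\cdot\omega$. Then
$\varrho_\omega/\lambda\to1$. Along the path with initial velocity
$\varrho\omega$, and wherever $g\neq0$,
\[
\vartheta=\Theta(\varrho_\omega\omega),\qquad
k=\frac{p_{\varrho_\omega}}{X_\varrho(t)}\,x^\perp,\qquad
v=x^\perp+(x\cdot\omega-q_\varrho)\omega .
\]
At these points $X_\varrho(t)>0$ and $\sin t>0$. Hence
$|v+k\sin t|\geq|x^\perp|\geq L$, and Lemma \ref{response} applies.

In \eqref{resp} we fix $t$ and $\omega$, and integrate first in
$s=h^{1/2}(\varrho-\varrho_\omega)$. The amplitude
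\[
a(s)=(\varrho/\lambda)^{d-1}\chi(X_\varrho(t)/\lambda)\,
e^{i\Omega}\f(v-k\sin t)
\]
is bounded, is supported in $|s|\lesssim h^{-1/2}$, and satisfies
$|a'|\lesssim h^{1/2}$. Also
\[
a(0)=\chi(\sin t)e^{-i|x^\perp|^2\cot t/2}+o(1).
\]
The phase $f(s)=\vartheta-\Theta$ satisfies $f(0)=f'(0)=0$. By Lemma
\ref{flow}, \eqref{higher} and \eqref{Q}, $f''\to1-\delta$ uniformly for
$|s|\lesssim h^{-1/2}$. One integration by parts bounds the part $|s|>N$ of
$\int e^{-if}a\,ds$ by $C/N$. Therefore, uniformly in $t$ and $\omega$,
\[
\int e^{-if}a\,ds=c_0\,a(0)+o(1),\qquad
c_0=\int e^{-i(1-\delta)s^2/2}ds\neq0 .
\]
Finally,
\[
\lambda^{d-1}\int_{\omega_1>0}\beta(x^\perp)\,d\omega
\asymp(\lambda/|x|)^{d-1}\asymp h^{1-d}.
\]
By \eqref{positive}, the main term in \eqref{resp} thus has modulus at
least a constant times $h\cdot h^{-1/2}\cdot h^{1-d}$. This dominates the
error $O(h^{2-d})$ and proves \eqref{diff} with $\sigma=d-\frac32$.
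\end{proof}

\begin{thebibliography}{99}

\bibitem{CN} E. Cordero and F. Nicola, \emph{Boundedness of Schr\"odinger
type propagators on modulation spaces}, J. Fourier Anal. Appl. 16 (2010),
311--339.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier
integral operators}, Comm. Partial Differential Equations 3 (1978),
979--1005.

\bibitem{D} S. Doi, \emph{Dispersion of singularities of solutions for
Schr\"odinger equations}, Comm. Math. Phys. 250 (2004), 473--505.

\bibitem{F1} D. Fujiwara, \emph{A construction of the fundamental solution
for the Schr\"odinger equation}, J. Analyse Math. 35 (1979), 41--96.

\bibitem{F2} D. Fujiwara, \emph{Remarks on convergence of the Feynman path
integrals}, Duke Math. J. 47 (1980), 559--600.

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive
estimates for Schr\"odinger operators in higher dimensions}, Comm. Math.
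Phys. 266 (2006), 211--238.

\bibitem{JY} A. Jensen and K. Yajima, \emph{Spatial growth of fundamental
solutions for certain perturbations of the harmonic oscillator}, Rev. Math.
Phys. 22 (2010), 193--206.

\bibitem{KRY} L. Kapitanski, I. Rodnianski and K. Yajima, \emph{On the
fundamental solution of a perturbed harmonic oscillator}, Topol. Methods
Nonlinear Anal. 9 (1997), 77--106.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for
principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58
(2005), 217--284.

\bibitem{MY} A. Martinez and K. Yajima, \emph{On the fundamental solution
of semiclassical Schr\"odinger equations at resonant times}, Comm. Math.
Phys. 216 (2001), 357--373.

\bibitem{Y} K. Yajima, \emph{On fundamental solution of time dependent
Schr\"odinger equations}, Contemp. Math. 217 (1998), 49--68.

\bibitem{Z} S. Zelditch, \emph{Reconstruction of singularities for
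solutions of Schr\"odinger's equation}, Comm. Math. Phys. 90 (1983), 1--26.

\end{thebibliography}

\end{document}
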